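\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\thk}[1]{\llbracket #1\rrbracket}

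\begin{document}

\title[Composition series via triangular matrices]{Composition series on toric surfaces via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirano, Kalck and Ouchi showed that a rational curve of self-intersection less than $-1$ on a smooth projective toric surface forces the derived category to have composition series of different lengths. We give an elementary proof of this theorem and of its refinement for several disjoint curves. The longer series is written down explicitly and checked by linear algebra, without dg enhancements, tilting theory or any classification of thick subcategories. The same argument applies to the blow-up of $\bP^3$ at a point, and so gives a negative answer to their question on Fano varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

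By the theorem of Hopkins and Neeman \cite{Nee}, thick subcategories of perfect complexes over a commutative noetherian ring are determined by their supports. Nothing comparable is available for most projective varieties. Hirano, Kalck and Ouchi \cite{HKO} therefore proposed to measure the lattice of thick subcategories by the lengths of its finite maximal chains. They discovered that these lengths can differ from one another, even for a toric surface. The purpose of this note is to give a direct proof of their result.

\subsection{Composition series and the JD property}

We use the terminology of \cite{HKO}. A triangulated category is \emph{simple} if it has exactly two thick subcategories. A \emph{composition series of length $n$} in a triangulated category $\cT$ is a chain of thick subcategories
\[
0=\cS_0\subsetneq \cS_1\subsetneq\cdots\subsetneq \cS_n=\cT
\]
whose Verdier quotients $\cS_i/\cS_{i-1}$ are simple. The lengths that occur form the \emph{length spectrum} $\LS(\cT)$, and $\ell(\cT):=\inf\LS(\cT)$. The \emph{Jordan--Dedekind (JD) property} holds when $\LS(\cT)$ has exactly one element.

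\subsection{Main results}

We reprove the following two statements, which are \cite[Theorems 1.1 and 1.2]{HKO}. The results of that paper on hereditary and derived-discrete algebras are separate from these, and we do not treat them.

\begin{thm}[Corollary \ref{cor:toric}]\label{thm:A}
Suppose that a smooth projective toric surface $X$ carries a rational curve $C$ with $C^2<-1$. Then the JD property fails for some admissible subcategory $\cA\subseteq\Db(X)$ with $\ell(\cA)<\infty$ and $\ell(\Db(X)/\cA)<\infty$, and it fails for $\Db(X)$.
\end{thm}

\begin{thm}[Theorem \ref{thm:toric}]\label{thm:B}
Suppose that a smooth projective toric surface $X$ carries $n$ pairwise disjoint rational curves of self-intersection less than $-1$. Then $\LS(\Db(X))$ contains $r,r+1,\dots,r+n$, where $r=\rk K_0(\Db(X))$.
\end{thm}

The substance of both theorems is the existence of a composition series of length three in $\cA=\langle\cO_X,\cO_X(C)\rangle$. Put $m=-C^2$. In \cite[Section 4.1]{HKO}, the category $\cA$ is identified with a graded Kronecker quiver category by dg Morita theory and a formality result. Tilting then identifies it with the derived category of a finite-dimensional algebra. The subcategory generated by a certain simple module is shown to be simple, using a second formality result and a classification of thick subcategories over graded commutative rings. Finally, the quotient by this subcategory is identified with $\Db(R)$, where $R=k[x_1,\dots,x_{m-1}]/(x_1,\dots,x_{m-1})^2$, and $\Db(R)$ has length two by the theorems of Hopkins--Neeman and Elagin--Lunts \cite{EL}. For $m=2$ one can also use Broomhead's classification \cite{Bro}. We know of no other proof for general $m$.

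Our argument uses none of these results. It takes place in $\cA$ and its Verdier quotients, and it proves the following.

\begin{thm}[Theorem \ref{thm:pair}]\label{thm:C}
Let $E,F$ be an exceptional pair in an idempotent complete triangulated category. Assume that $\Hom^*(E,F)=ks\oplus V$, where $s\neq0$ has degree $0$, and $V\neq 0$ is finite-dimensional and concentrated in one degree $q\neq0$. Let $S$ be the cone of $s$, and let $P$ be the cone of the evaluation morphism $t\colon V\otimes E\to F$. Then
\[
0\subsetneq\thk{S}\subsetneq\thk{S,P}\subsetneq\thk{E,F}
\]
is a composition series, where $\thk{-}$ denotes the thick closure.
\end{thm}

Every object of $\thk{E,F}$ is the cone of a matrix with entries in $\Hom^*(E,F)$, and the proof consists of two observations about this matrix.
\begin{itemize}
\item For an object of $\thk{S}$, the matrix can be made triangular with $s$ along the diagonal. If it becomes invertible in a quotient category, then its two diagonal corners provide a left and a right inverse of $s$. Hence $\thk{S}$ is simple. The same holds for $\thk{P}$, with $t$ in place of $s$.
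\item Once $s$ and $t$ are both inverted, every such matrix becomes a matrix of scalars. This accounts for the last factor.
\end{itemize}

Several ingredients come from earlier work. The choice of $\cA$, the idea of starting the series with the sphere-like object $S$, and the passage from $\cA$ to $\Db(X)$ are due to \cite{HKO}, and our series is modelled on theirs. On a surface, $P$ is a universal extension of the kind used by Hille and Perling \cite{HP}. Testing generation by the invertibility of matrices is the point of view of Cohn's universal localization, which is applied to free algebras in \cite{EL}. The second observation adapts the truncation argument of \cite[Section 3]{EL}; the same mechanism underlies Chen's description of singularity categories of algebras with radical square zero \cite{Che}. What we add is the first observation, and the fact that the whole verification can be carried out on the exceptional pair itself.

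The paper \cite{HKO} closes by asking whether the JD property holds for every smooth Fano variety whose derived category has finite length. Corollary \ref{cor:fano} shows that it does not.

\subsection{Notations and conventions}

Categories are essentially small and linear over a field $k$. The field is arbitrary in Section \ref{sec:pair}. In statements about varieties it is algebraically closed of characteristic zero, as in \cite[Section 4]{HKO}. Curves are irreducible and reduced.

We write $\Hom^*(A,B)=\bigoplus_i\Hom(A,B[i])$. An object $E$ is exceptional if $\Hom^*(E,E)=k$, and exceptional objects $E,F$ form an exceptional pair if $\Hom^*(F,E)=0$. Graded vector spaces used as coefficients are finite-dimensional, and linear maps between them preserve degrees. For such a space $W$, we put $W\otimes A:=\bigoplus_iW^i\otimes A[-i]$.

\section{Composition series for exceptional pairs}\label{sec:pair}

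In this section, $\cT$ is an idempotent complete triangulated category.

\subsection{Verdier quotients and triangular matrices}

We use the following basic facts, cf.\ \cite{Ver,Huy}.
\begin{itemize}
\item Let $\cU\subseteq\cT$ be thick. A morphism becomes invertible in $\cT/\cU$ if and only if its cone lies in $\cU$. Thick subcategories of $\cT/\cU$ correspond to thick subcategories of $\cT$ that contain $\cU$.
\item If $E$ is exceptional, then $\thk{E}$ consists of the objects $W\otimes E$. In particular, it is simple.
\item If $\cT=\langle\cA_1,\cA_2\rangle$ is a semi-orthogonal decomposition, then $\cT/\cA_1\cong\cA_2$ and $\cT/\cA_2\cong\cA_1$.
\end{itemize}
By the first and third facts, composition series of the components of a semi-orthogonal decomposition $\cT=\langle\cA_1,\dots,\cA_p\rangle$ can be concatenated. Thus
\begin{equation}\label{eq:add}
\LS(\cA_1)+\cdots+\LS(\cA_p)\subseteq\LS(\cT).
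\end{equation}
The next lemma is also standard.

\begin{lem}\label{lem:sod}
If $\Hom^*(A,B)=0$, then every $M\in\thk{A,B}$ fits into a triangle $A'\to M\to B'\to A'[1]$ with $A'\in\thk{A}$ and $B'\in\thk{B}$. In particular, $\thk{A,B}/\thk{A}\cong\thk{B}$.
\end{lem}

\begin{proof}
Since $\Hom(\thk{A},\thk{B})=0$, a morphism between objects with such triangles extends uniquely to the triangles. So these objects are closed under cones, by the $3\times3$ lemma. They are also closed under direct summands, because an idempotent of $M$ extends to an idempotent of its triangle, and this splits.
\end{proof}

The following observation replaces the classification theorems for thick subcategories.

\begin{lem}\label{lem:tri}
Let $g$ be a morphism in $\cT$, and let $f=(f_{ij})_{1\leq i,j\leq n}$, with $n\geq1$, be a triangular matrix of morphisms whose diagonal entries are shifts of $g$. Then $\Cone(g)\in\thk{\Cone(f)}$.
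\end{lem}

\begin{proof}
We may assume that $f$ is upper triangular. In $\cT/\thk{\Cone(f)}$ it has an inverse $(h_{ij})$, and triangularity gives $h_{11}f_{11}=\id$ and $f_{nn}h_{nn}=\id$. Hence $g$ has both a left and a right inverse in this quotient, so it is invertible there.
\end{proof}

\subsection{Presentations of objects}

For the rest of this section, we fix $E,F,s,V,q$ and $t$ as in Theorem \ref{thm:C}, together with triangles
\[
S[-1]\xrightarrow{\ \delta\ }E\xrightarrow{\ s\ }F\longrightarrow S,
\qquad
V\otimes E\xrightarrow{\ t\ }F\xrightarrow{\ \iota\ }P\longrightarrow (V\otimes E)[1].
\]
By Lemma \ref{lem:sod}, every $M\in\thk{E,F}$ is the cone of a morphism $f\colon U\otimes E\to W\otimes F$ for some graded vector spaces $U$ and $W$. Such a morphism is the same as a linear map $U\to W\otimes\Hom^*(E,F)$, that is, a pair of linear maps
\[
a\colon U\to W,\qquad b\colon U\to W\otimes V.
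\]
Explicitly, put $s_W:=\id_W\otimes s$ and $t_W:=\id_W\otimes t$, and write $a,b$ also for $a\otimes\id_E$ and $b\otimes\id_E$. Then
\begin{equation}\label{eq:pres}
M\cong\Cone(f),\qquad f=s_W\circ a+t_W\circ b.
\end{equation}
The objects $P$ and $S$ detect $a$ and $b$ separately.

\begin{lem}\label{lem:hom}
The spaces $\Hom^*(E,P)$ and $\Hom^*(S,E)$ are one-dimensional, and $\Hom^*(S,P)=0$. For $M$ as in \eqref{eq:pres}, we have
\begin{align}
\dim\Hom^*(M,P)&=\dim\ker a+\dim\coker a,\label{eq:a}\\
\dim\Hom^*(S,M)&=\dim\ker b+\dim\coker b.\label{eq:b}
\end{align}
\end{lem}

\begin{proof}
Since $E,F$ is an exceptional pair, the two triangles show that $\iota$ is a basis of $\Hom^*(F,P)$ and that $\delta$ is a basis of $\Hom^*(S,E)$. As $\iota t=0$ and $s\delta=0$, the maps $\Hom^*(t,P)$ and $\Hom^*(S,s)$ vanish.

The map $\Hom^*(E,t)$ is the inclusion of $V$ into $ks\oplus V$, so $\iota s$ is a basis of $\Hom^*(E,P)$. Thus $\Hom^*(s,P)$ is bijective. This means that $\Hom^*(S,P)=0$, which in turn means that $\Hom^*(S,t)$ is bijective.

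Now apply the two functors to $f=s_Wa+t_Wb$. Up to isomorphisms of source and target, $\Hom^*(f,P)$ is the transpose of $a$, and $\Hom^*(S,f)$ is $b$. The long exact sequences give \eqref{eq:a} and \eqref{eq:b}.
\end{proof}

\subsection{The three simple factors}

\begin{prop}\label{prop:SP}
The categories $\thk{S}$ and $\thk{P}$ are simple.
\end{prop}

\begin{proof}
Both are nonzero by Lemma \ref{lem:hom}. Let $M\neq0$ be presented as in \eqref{eq:pres}.

Suppose that $M\in\thk{S}$. Then $\Hom^*(M,P)=0$, so $a$ is bijective by \eqref{eq:a}. Hence $W\neq0$, and $M$ is the cone of
\[
fa^{-1}=s_W+t_W\,ba^{-1}\colon\ W\otimes E\longrightarrow W\otimes F.
\]
The second term maps the summand belonging to $W^i$ into the summand belonging to $W^{i-q}$. Choose a homogeneous basis of $W$ and order it by degree. Since $q\neq0$, the matrix of $fa^{-1}$ is triangular, with shifts of $s$ on the diagonal. Lemma \ref{lem:tri} gives $S\in\thk{M}$.

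Suppose that $M\in\thk{P}$. Then $\Hom^*(S,M)=0$, so $b$ is bijective by \eqref{eq:b}. Hence $W\neq0$, and $M$ is the cone of
\[
fb^{-1}=t_W+s_W\,ab^{-1}\colon\ W\otimes(V\otimes E)\longrightarrow W\otimes F.
\]
The second term now maps the summand belonging to $W^i$ into the summand belonging to $W^{i+q}$. So the matrix is triangular, with shifts of $t$ on the diagonal, and Lemma \ref{lem:tri} gives $P\in\thk{M}$.
\end{proof}

\begin{prop}\label{prop:Q}
The quotient $\cQ:=\thk{E,F}/\thk{S,P}$ is simple.
\end{prop}

\begin{proof}
We first show that $\cQ\neq0$. Otherwise $E\in\thk{S,P}$, and Lemma \ref{lem:sod} provides a triangle $M\to E\to N\to M[1]$ with $M\in\thk{S}$ and $N\in\thk{P}$. Then $\Hom^*(S,M)\cong\Hom^*(S,E)$ is one-dimensional. In a presentation of $M$ we have $U\cong W\neq0$ by \eqref{eq:a}. The degrees occurring in $W\otimes V$ are therefore those of $U$ translated by $q\neq0$, so $b\colon U\to W\otimes V$ is neither injective nor surjective. By \eqref{eq:b} we get $\dim\Hom^*(S,M)\geq2$, a contradiction.

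From now on we work in $\cQ$, where $s$ and $t$ are invertible. Since $E\cong F$ generates $\cQ$, it suffices to show that every object is a direct sum of shifts of $E$. Choose a basis $v_1,\dots,v_d$ of $V=\Hom(E,F[q])$, and put $x_j:=s[q]^{-1}v_j\colon E\to E[q]$. The invertibility of $t$ says that
\[
(x_1,\dots,x_d)\colon E^{\oplus d}\longrightarrow E[q]
\]
is an isomorphism. By \eqref{eq:pres}, every object is the cone of a morphism $s_W^{-1}f\colon U\otimes E\to W\otimes E$. Each nonzero entry of this matrix is either a scalar $E[i]\to E[i]$ or a linear combination of the morphisms $x_j[i]\colon E[i]\to E[i+q]$.

Let $I$ be the finite set of those $i$ for which $E[i]$ occurs in the source or the target. For $i\in I$, we define an isomorphism $\varphi_i$ from a direct sum of copies of one shift of $E$ onto $E[i]$, by the recursion
\begin{align*}
\varphi_i&:=\id_{E[i]} &&\text{if } i-q\notin I,\\
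\varphi_{i+q}&:=\bigl(x_1[i]\,\varphi_i,\ \dots,\ x_d[i]\,\varphi_i\bigr) &&\text{if } i,\ i+q\in I.
\end{align*}
Then $\varphi_{i+q}^{-1}\,x_j[i]\,\varphi_i$ is the inclusion of the $j$-th block, which is a matrix of scalars. So the $\varphi_i$ identify $s_W^{-1}f$ with $c\otimes\id_E$ for some linear map $c$ of graded vector spaces. The cone of $c\otimes\id_E$ is $(\coker c\oplus(\ker c)[1])\otimes E$, as required.
\end{proof}

\begin{thm}\label{thm:pair}
The chain $0\subsetneq\thk{S}\subsetneq\thk{S,P}\subsetneq\thk{E,F}$ is a composition series. Consequently, $\{2,3\}\subseteq\LS(\thk{E,F})$.
\end{thm}

\begin{proof}
Since $\Hom^*(S,P)=0$, Lemma \ref{lem:sod} shows that the three factors are $\thk{S}$, $\thk{P}$ and $\cQ$. They are simple by Propositions \ref{prop:SP} and \ref{prop:Q}. The exceptional pair gives a series of length two by \eqref{eq:add}.
\end{proof}

\begin{rem}
The theorem applies to the graded Kronecker quiver categories of \cite{HKO} in every nonzero degree. The cases $q=1$, and $q\geq1$ with $\dim V=1$, recover \cite[Propositions 4.4 and 4.17]{HKO} respectively.
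\end{rem}

\section{Varieties without the JD property}

In this section, $k$ is algebraically closed of characteristic zero. Bounded derived categories of abelian categories are idempotent complete \cite{BS}, so Theorem \ref{thm:pair} applies to exceptional pairs in $\Db(X)$.

\subsection{Toric surfaces}

Let $X$ be a smooth projective toric surface. Its torus-invariant curves form a cycle of projective lines. We number them $D_1,\dots,D_r$ in cyclic order, starting anywhere, and put
\[
L_0:=\cO_X,\qquad L_i:=\cO_X(D_1+\cdots+D_i)\quad(1\leq i\leq r-1).
\]
As in \cite{HKO}, the series of length $r$ comes from the following result of Hille.

\begin{thm}[{\cite[Theorem 5.1]{Hil}}]\label{thm:hille}
The line bundles $L_0,\dots,L_{r-1}$ form a full exceptional sequence in $\Db(X)$. In particular, $r=\rk K_0(\Db(X))$.
\end{thm}

\begin{lem}\label{lem:curve}
Let $C\subset X$ be a curve with $C^2=-m<-1$. Then $C=D_i$ for some $i$. If $i<r$, then $\{2,3\}\subseteq\LS(\thk{L_{i-1},L_i})$.
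\end{lem}

\begin{proof}
The torus is connected, so each translate $C'$ of $C$ satisfies $C'\cdot C=C^2<0$, and hence equals $C$. Thus $C$ is one of the $D_i$. Since $H^*(X,\cO_X)=k$, the exact sequence
\[
0\to\cO_X\to\cO_X(C)\to\cO_{\bP^1}(-m)\to0
\]
shows that $\Hom^*(L_{i-1},L_i)=H^*(X,\cO_X(C))\cong k\oplus k^{m-1}[-1]$. Now apply Theorem \ref{thm:pair} with $q=1$.
\end{proof}

\begin{thm}\label{thm:toric}
Let $C_1,\dots,C_n\subset X$ be pairwise disjoint curves with $C_j^2<-1$ for all $j$. Then $\{r,r+1,\dots,r+n\}\subseteq\LS(\Db(X))$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:curve}, we can write $C_j=D_{i_j}$. Neighbouring curves in the cycle meet, so some $D_i$ is not among the $C_j$, and we choose the numbering so that $D_r$ is not. For the same reason, no two of the indices $i_j$ are consecutive. The $n$ pairs $L_{i_j-1},L_{i_j}$ in the sequence of Theorem \ref{thm:hille} therefore do not overlap.

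Grouping these pairs gives a semi-orthogonal decomposition of $\Db(X)$. By Lemma \ref{lem:curve}, $n$ of its components have composition series of lengths two and three. The other $r-2n$ components are simple. The assertion follows from \eqref{eq:add}.
\end{proof}

\begin{cor}\label{cor:toric}
Let $C\subset X$ be a curve with $C^2<-1$. Then $\cA:=\thk{\cO_X,\cO_X(C)}$ is admissible, $\ell(\cA)\leq2$ and $\ell(\Db(X)/\cA)\leq r-2$. Neither $\cA$ nor $\Db(X)$ has the JD property.
\end{cor}

\begin{proof}
Choose the numbering so that $C=D_1$. Then $\cA=\thk{L_0,L_1}$ is generated by an exceptional pair, so it is admissible. The quotient $\Db(X)/\cA\cong\thk{L_2,\dots,L_{r-1}}$ has a composition series of length $r-2$ by \eqref{eq:add}. Finally, $\{2,3\}\subseteq\LS(\cA)$ by Lemma \ref{lem:curve}, and $\{r,r+1\}\subseteq\LS(\Db(X))$ by Theorem \ref{thm:toric}.
\end{proof}

\begin{rem}
In the series of length three in $\cA$, both $S$ and $P$ are sheaves. Namely, $S=\cO_C(C)$, and $P$ is the vector bundle of rank $m=-C^2$ given by the universal extension $0\to\cO_X(C)\to P\to\cO_X^{\oplus(m-1)}\to0$.
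\end{rem}

\subsection{A Fano threefold}

We finish with the counterexample announced in the introduction.

\begin{cor}\label{cor:fano}
Let $\pi\colon Y\to\bP^3$ be the blow-up of a point, which is a smooth Fano threefold. Then $\{6,7\}\subseteq\LS(\Db(Y))$.
\end{cor}

\begin{proof}
Let $D\cong\bP^2$ be the exceptional divisor, so that $\cO_D(D)=\cO_D(-1)$. Orlov's blow-up formula \cite{Orl}, applied to Beilinson's sequence on $\bP^3$, gives the full exceptional sequence
\[
\cO_D(-2),\ \cO_D(-1),\ \pi^*\cO,\ \pi^*\cO(1),\ \pi^*\cO(2),\ \pi^*\cO(3).
\]
Apply $\Hom^*(-,\cO_D(-1))$ to the resolution $\cO_Y(D)\to\cO_Y(2D)$ of $\cO_D(-2)$. The resulting map $H^*(D,\cO_D(1))\to H^*(D,\cO_D)$ is multiplication by the equation of $D$, so it is zero. Hence
\[
\Hom^*(\cO_D(-2),\cO_D(-1))\cong k^3\oplus k[-1].
\]
Theorem \ref{thm:pair} applies to $E=\cO_D(-2)$ and $F=\cO_D(-1)[1]$, with $q=-1$. Adding the four remaining exceptional objects by \eqref{eq:add} gives the lengths $6$ and $7$.
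\end{proof}

\end{document}
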